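\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NEXP}{\textsf{NEXPTIME}}
\newcommand{\init}{\ell_{\mathrm{init}}}
\newcommand{\code}[1]{\langle #1\rangle}

\title{The decidability frontier of parametric disjunctive timed networks without invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study networks of arbitrarily many identical timed processes that communicate through location guards and contain unknown timing constants. The problem is to decide whether some parameter valuation lets some process reach a given location. Andr\'e, Jacobs and Lefaucheux gave a 3-\NEXP{} algorithm for one clock, integer parameters and no invariants, and left open the cases of two clocks and of rational parameters. We settle decidability without invariants for every number of clocks, parametric clocks and parameters. With integer parameters, the problem is decidable exactly when there is one parametric clock, or there are two parametric clocks and one parameter. With rational or real parameters, it is decidable exactly when there is one clock. For one clock, it is \NEXP-complete over all three domains.
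\end{abstract}

\section{Introduction}

Parametrised verification asks whether a system is correct for every number of participants. When the participants are timed automata~\cite{AD94}, decidability depends on how they communicate. In \emph{disjunctive timed networks}, an edge may require that another process occupies a given location. Reachability in these networks is decidable for any number of clocks~\cite{SS20,AEJK24,AJKS25}.

Delays that are not known in advance can be modelled by timing parameters~\cite{AHV93}. Andr\'e, Jacobs and Lefaucheux~\cite{AJL26} combined the two kinds of uncertainty in \emph{parametric disjunctive timed networks} (PDTNs). They studied \emph{PR-emptiness}: is there no valuation under which a target location is reachable for some number of processes? With invariants, or for global properties, they proved undecidability with one clock and one parameter. Their main theorem is that, without invariants, PR-emptiness is decidable for one clock and any number of integer parameters, by a 3-\NEXP{} algorithm. They asked whether this extends to two clocks or to rational parameters, and whether the valuations can be synthesised.

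\subsection*{Contributions}

A clock is \emph{parametric} if some guard compares it with an expression containing a parameter.

\begin{theorem}\label{thm:main}
Consider PDTNs without invariants that have at most $h$ clocks, at most $c$ of them parametric, and at most $k$ parameters. Here $1\le c\le h\le\infty$ and $1\le k\le\infty$.
\begin{enumerate}
\item For parameters in $\N$, PR-emptiness is decidable iff $c=1$ or $(c,k)=(2,1)$.
\item For parameters in $\Q_{\ge0}$, in $\R_{\ge0}$ or in $\Q\cap[0,1]$, it is decidable iff $h=1$.
\item For $h=1$ and $k=\infty$, it is \textsf{co}\NEXP-complete over each of these four domains.
\end{enumerate}
\end{theorem}

Undecidability for three parametric clocks was already known~\cite{BBLS15,AJL26}. We prove the following results, which give the rest.
\begin{itemize}
\item Undecidability for one parametric clock, one other clock and one rational parameter, and hence for two parametric clocks and two integer parameters (Section~\ref{sec:undec}).
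\item The exact complexity for one clock, and a formula defining the valuations that reach the target (Section~\ref{sec:one}).
\item Decidability for one parametric clock and any number of other clocks and integer parameters (Section~\ref{sec:onepar}).
\item Decidability for two parametric clocks, any number of other clocks and one integer parameter. Here the valuations that reach the target form a computable ultimately periodic set (Section~\ref{sec:two}).
\end{itemize}

\paragraph{Motivating example.}
A server becomes ready at date $b$. A client polls it at dates $0,a,2a,\dots$ and is served if it finds it ready. At date $b$, a supervisor checks that the client has been served. The check can succeed iff $b$ is a multiple of $a$. Thus location guards let a network compare the durations of different runs. With one clock, this gives the power of divisibility. With two clocks, it gives multiplication.

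\paragraph{Related work.}
Without invariants, a process can stay in a location forever, so only the first date at which a location is occupied matters. This idea comes from~\cite{SS20,AEJK24}, and Lemma~\ref{lem:cert} restates it. Existential arithmetic with divisibility is used for parametric one-counter automata in~\cite{HKOW09} and for one-clock models in~\cite{AAL24,AJL26}. Our lower bound rests on the recent theorem of Barros, Cadilhac and P\'erez~\cite{BCP26} that this logic is \NEXP-hard.

For a single automaton, one parametric clock is decidable with integer parameters~\cite{AHV93,BBLS15}. Two parametric clocks and one parameter are decidable over discrete time~\cite{BO17}, and this case is \textsf{EXPSPACE}-complete~\cite{GH21}. We borrow from these works the discretisation of time and the idea of storing the difference of two clocks in one counter. For networks we must also describe the \emph{durations} of runs. We do so in one-parametric Presburger arithmetic, which was applied to one-clock automata in~\cite{AAL24}.

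On the negative side, Miller~\cite{Mil00} proved undecidability for a single automaton with one rational parameter, one parametric clock and three other clocks. Hilbert's tenth problem is used for an opacity problem in~\cite{AAL24}. Our reduction relies on the classical link between continued fractions and mechanical words~\cite[Chapter~2]{Lot02}.

\paragraph{Outline.}
Sections~\ref{sec:pta}--\ref{sec:problems} present the model, the tools and the problem. Section~\ref{sec:undec} contains the undecidability results. Section~\ref{sec:dec} contains the decidability results, whose full proofs are in Appendix~\ref{app}. Section~\ref{sec:concl} concludes.

\section{Parametric timed automata and arithmetic}\label{sec:pta}

A \emph{term} is an affine expression in the parameters, with integer coefficients written in binary. A \emph{guard} is a conjunction of comparisons $x\bowtie\theta$, where $x$ is a clock, $\theta$ is a term and ${\bowtie}\in\{<,\le,=,\ge,>\}$. A \emph{parametric timed automaton} (PTA) has a finite set $L$ of locations, an initial location $\init$, and finitely many edges. Each edge has a source, a guard, a set of clocks to reset, and a target. There are no invariants in this paper.

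Given a valuation of the parameters, a \emph{run} starts in $\init$ with all clocks at $0$. It alternates non-negative real delays, during which all clocks advance, with edges whose guards hold. The \emph{date} of an edge is the total time elapsed before it.

\paragraph{Divisibility.}
Existential Presburger arithmetic with divisibility (EPAD) is the existential theory of the integers with addition, order and divisibility.

\begin{fact}[\cite{LOW15,BCP26}]\label{fact:epad}
Satisfiability in EPAD is \NEXP-complete.
\end{fact}

A \emph{divisibility formula} has variables ranging over $\R_{\ge0}$. It is built with $\wedge,\vee,\exists$ from strict and non-strict linear inequalities with integer coefficients, and from atoms $a\mid b$ between variables. The atom $a\mid b$ means that $b=na$ for some $n\in\N$. Integrality of a variable $z$ is expressed by $1\mid z$. By quantifier elimination, every Presburger formula over $\N$ is therefore equivalent to a divisibility formula. Divisibility over the reals has been considered before~\cite{Wei99,Sta22}, and we claim no novelty for the next lemma.

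\begin{lemma}\label{lem:scale}
A satisfiable divisibility formula has a rational solution. Satisfiability of divisibility formulas is in \NEXP.
\end{lemma}
\begin{proof}
We may assume that the formula $\varphi$ is quantifier-free. Given a solution, keep the atoms that it satisfies, and replace each such atom $a\mid b$ by the appropriate equation $b=na$. The resulting linear system has integer coefficients and a real solution, so it has a rational one. This solution satisfies $\varphi$, since $\varphi$ has no negation.

Let $\varphi^u$ be obtained by replacing each constant term $d$ with $du$, for a fresh variable $u$, and adding $u>0$. Clearing denominators shows that $\varphi$ has a rational solution iff $\varphi^u$ has a solution in $\N$. Apply Fact~\ref{fact:epad}.
\end{proof}

\paragraph{Multiplication by one parameter.}
\emph{One-parametric Presburger arithmetic} extends Presburger arithmetic with multiplication by one distinguished variable $p$, which is never quantified. We call a relation \emph{definable} if a formula of this logic that defines it can be computed.

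\begin{fact}[\cite{BGW17,MS25}]\label{fact:ppa}
If $p$ is the only free variable of a formula $\varphi$ of this logic, then $\{p\in\N:\varphi(p)\}$ is ultimately periodic, and its emptiness is decidable.
\end{fact}

This set can be computed: search for $N$ and $M\ge1$ such that no $p\ge N$ satisfies $\neg(\varphi(p)\leftrightarrow\varphi(p+M))$.

We also use three classical effective facts. Presburger-definable sets are exactly the semilinear sets. Word languages definable in monadic second-order logic are regular. The letter counts of a regular language form a semilinear set; in particular, the lengths of the walks between two vertices of a finite graph form an ultimately periodic set.

\section{Parametric disjunctive timed networks}\label{sec:pdtn}

\begin{definition}[\cite{AJL26}]
A \emph{guarded PTA} (gPTA) is a PTA in which an edge may also carry a \emph{location guard} $[\ell]$, with $\ell\in L$. Its network of size $n$ consists of $n$ copies, called processes, with private clocks and a common parameter valuation. Time passes for all processes together, and edges are taken one at a time. An edge with location guard $[\ell]$ requires another process to be in $\ell$. The PDTN is the family of these networks for $n\ge1$.
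\end{definition}

A location is \emph{reachable} if some process can enter it in one of these networks. A \emph{solo run} is a run of one copy in which location guards are ignored.

\begin{definition}
Fix a valuation. A \emph{certificate} for $\ell_f$ consists of distinct locations $\ell_1,\dots,\ell_m=\ell_f$, dates $\tau_1,\dots,\tau_m$ and solo runs $\rho_1,\dots,\rho_m$ such that, for each $i$:
\begin{itemize}
\item[(C1)] $\rho_i$ ends in $\ell_i$, and all its edges have dates at most $\tau_i$;
\item[(C2)] if $\rho_i$ takes an edge with location guard $[\ell]$ at date $t$, then $\ell=\ell_j$ for some $j<i$ with $\tau_j\le t$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:cert}
A location is reachable iff it has a certificate.
\end{lemma}
\begin{proof}
Given a computation reaching $\ell_f$, list the locations in order of first occupation, up to $\ell_f$. Let $\tau_i$ be the date of the first occupation of $\ell_i$. Let $\rho_i$ be the run, up to that moment, of a process that achieves it. Then (C1) and (C2) hold.

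Conversely, take $m$ processes. Process $i$ follows $\rho_i$ and then stays in $\ell_i$. Schedule edges by date, and break ties in favour of the smaller index. By (C1) and (C2), each location guard holds when it is needed.
\end{proof}

\section{Problems for parametric disjunctive timed networks}\label{sec:problems}

A valuation is \emph{good} if it makes the target location reachable. For a domain $D\subseteq\R_{\ge0}$, we consider the following problem.

\begin{center}
\fbox{\parbox{.9\textwidth}{\textbf{PR-emptiness over $D$}\\
\textsc{Input}: a gPTA and a target location $\ell_f$.\\
\textsc{Problem}: decide whether there is no good valuation with values in $D$.}}
\end{center}

\paragraph{Combining targets.}
Let $\ell,\ell'$ be locations. A new location entered by unguarded edges from $\ell$ and from $\ell'$ is reachable iff one of the two is. A new location entered from $\ell$ under the location guard $[\ell']$ is reachable iff both are, since two groups of processes can run side by side and then wait. We can therefore form positive Boolean combinations of targets.

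\section{Undecidability results}\label{sec:undec}

We encode the unknowns of a Diophantine system as the digits of a continued fraction of the parameter. A process will spend a time that depends polynomially on these digits, and location guards will compare such times.

\subsection{Reading the digits of a real number}

For $\alpha\in[0,1)$, define an infinite binary word by
\[
w_\alpha(k)=\lfloor k\alpha\rfloor-\lfloor (k-1)\alpha\rfloor\qquad(k\ge1).
\]
Its first letter is $0$. If $\alpha>0$, write $1/\alpha=m-\alpha'$ with $m=\lceil1/\alpha\rceil\ge2$ and $\alpha'\in[0,1)$. Let $\sigma_m$ be the substitution $0\mapsto0^{m-1}1$, $1\mapsto0^{m-2}1$. The following identity is classical.

\begin{lemma}\label{lem:subst}
For $0<\alpha<1$, we have $w_\alpha=\sigma_m(w_{\alpha'})$.
\end{lemma}
\begin{proof}
The $j$-th letter $1$ of $w_\alpha$ is at position $\lceil j/\alpha\rceil=jm-\lfloor j\alpha'\rfloor$. Its distance from the previous one (from position $0$ if $j=1$) is thus $m-w_{\alpha'}(j)$.
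\end{proof}

Put $\alpha_0=\alpha$. As long as $\alpha_{j-1}>0$, write $1/\alpha_{j-1}=m_j-\alpha_j$ in the same way. If $\alpha_0,\dots,\alpha_{n-1}$ are positive, we say that $\alpha$ \emph{has $n$ digits}, namely $m_1,\dots,m_n$. Every tuple of $n$ integers $\ge2$ arises from a rational $\alpha\in(0,1)$: put $\alpha_n=0$ and $\alpha_{j-1}=1/(m_j-\alpha_j)$.

An \emph{admissible expression} has the form
\[
F=c+\sum_{j=1}^{n}c_j\,m_j+\sum_{j=1}^{n-1}c'_j\,(m_jm_{j+1}-1),\qquad c,c_j,c'_j\in\N .
\]
A \emph{program} is a deterministic finite automaton with two kinds of instruction. A \emph{read} consumes an input letter and branches on it. A \emph{pause} does nothing.

\begin{lemma}\label{lem:program}
From $n$ and $F$, one can build a program that halts on $w_\alpha$ iff $\alpha$ has $n$ digits. In that case it executes exactly $F(m_1,\dots,m_n)$ pauses and $W$ reads, where $W$ depends only on $\alpha$ and $n$.
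\end{lemma}
\begin{proof}
A \emph{decoder} cuts its input into blocks, each ending with a $1$. It remembers the parity of the length of the first block. At the end of each block, including the first, it outputs $0$ if the length has this parity, and $1$ otherwise. By Lemma~\ref{lem:subst}, when $\alpha>0$ the blocks of $w_\alpha$ have length $m$ or $m-1$, and the first has length $m$. So the decoder outputs $w_{\alpha'}$. On $w_0$ it outputs nothing.

The program simulates $n$ decoders in series. Call the input level $0$, and the output of the $j$-th decoder level $j$. The program stops reading when level $n$ produces its first letter. This happens iff $\alpha$ has $n$ digits, and it defines $W$.

When level $j$ produces its first letter, level $j-1$ has produced $m_j$ letters. When level $j+1$ produces its first letter, level $j$ has produced $0^{m_{j+1}-1}1$. At that moment, the number of letters produced by level $j-1$ is
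\[
|\sigma_{m_j}(0^{m_{j+1}-1}1)|=m_jm_{j+1}-1 .
\]
The program pauses $c$ times at the start. It pauses $c_j$ times for each letter of level $j-1$, up to and including the one that triggers the first letter of level $j$. It also pauses $c'_j$ times for each letter of level $j-1$, up to and including the one that triggers the first letter of level $j+1$. This needs only finite memory, and gives $F$ pauses in total.
\end{proof}

\subsection{Two clocks and one rational parameter}

\begin{theorem}\label{thm:undec}
PR-emptiness is undecidable over $\Q_{\ge0}$, $\R_{\ge0}$ and $\Q\cap[0,1]$ for gPTAs with one parameter, one parametric clock and one non-parametric clock.
\end{theorem}
\begin{proof}
Solvability over $\N$ of systems of equations $z_i=1$, $z_i+z_j=z_k$ and $z_iz_j=z_k$ is undecidable~\cite{Mat93}. For each product, add two variables with consecutive indices and equate them to its factors. All products then have the form $z_jz_{j+1}$. Substitute $z_j=m_j-2$, and move negative summands to the other side of each equation. We obtain finitely many inequalities $F\le G$ between admissible expressions, two per equation. Their solvability in integers $m_1,\dots,m_n\ge2$ is undecidable.

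We implement the programs of Lemma~\ref{lem:program} with clocks $x,y$ and a parameter $p\in(0,1)$. Each instruction starts with $x=0$ and $y=\eta\in[0,1)$, and is a path of edges as follows. A read offers both of the last two paths.
\begin{center}
\begin{tabular}{l|l|l|l|l}
 & test & reset of $y$ & reset of $x$ & new $\eta$\\\hline
pause & none & $y=1;\ y:=0$ & $x=1;\ x:=0$ & $\eta$\\
read $0$ & $x=0\wedge y<1-p$ & $y=1-p;\ y:=0$ & $x=1;\ x:=0$ & $\eta+p$\\
read $1$ & $x=0\wedge y\ge1-p$ & $y=2-p;\ y:=0$ & $x=1;\ x:=0$ & $\eta+p-1$
\end{tabular}
\end{center}
In each row, $y$ is reset after a delay in $(0,1]$. Hence each instruction lasts exactly one time unit and updates $\eta$ as shown. Every edge has only one possible date, and a process that misses it is stuck.

Start with $\eta=0$. After $k-1$ reads, $\eta$ is the fractional part of $(k-1)p$. The $k$-th read returns $1$ iff $\eta+p\ge1$, that is, iff $w_p(k)=1$. So the process runs the program on $w_p$.

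For each inequality $F\le G$, add fresh copies of the programs for $F$ and $G$. Each is entered from $\init$ under the guard $x=0\wedge y<p\wedge y<1-p$, which forces $0<p<1$. Their final locations $e_F$ and $e_G$ can be entered iff $p$ has $n$ digits. They are then entered exactly at dates $W+F$ and $W+G$, with $x=0$. Add an edge from $e_G$ to a new location, with guard $x=0$ and location guard $[e_F]$. This location is reachable iff $p$ has $n$ digits and they satisfy $F\le G$.

Take the conjunction of these locations as the target. A good real $p$ yields a solution of the inequalities. Conversely, every solution is the tuple of digits of a good rational $p\in(0,1)$. Finally, $x$ is compared only with $0$ and $1$.
\end{proof}

\subsection{Two clocks and two integer parameters}

\begin{corollary}\label{cor:undec}
PR-emptiness over $\N$ is undecidable for two clocks and two parameters, even when no term has a non-zero constant part.
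\end{corollary}
\begin{proof}
In the gPTA above, replace each term $ap+b$ with $ap_1+bp_2$. The entry guards force $0<p_1<p_2$. The resulting network is the one for $p=p_1/p_2$, with time multiplied by $p_2$.
\end{proof}

In particular, the decidability result of~\cite[Section~6.1]{AJL26} for fully parametric PDTNs with one parameter does not extend to two parameters, even with two clocks.

\section{Decidability results}\label{sec:dec}

\subsection{One clock}\label{sec:one}

\begin{theorem}\label{thm:one}
For gPTAs with one clock, the existence of a good valuation is \NEXP-complete over each of $\N$, $\Q_{\ge0}$, $\R_{\ge0}$ and $\Q\cap[0,1]$. One can compute a divisibility formula that defines the set of good real valuations.
\end{theorem}
\begin{proof}[Proof sketch]
By averaging, all iterations of a cycle can be given the same real duration $c$. Their total duration $D$ is then described by $c\mid D$. This gives certificates a description of polynomial size. The lower bound uses the motivating example. See Appendix~\ref{app:one}.
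\end{proof}

\subsection{One parametric clock and integer parameters}\label{sec:onepar}

\begin{theorem}\label{thm:onepar}
PR-emptiness over $\N$ is decidable for gPTAs with one parametric clock, any number of other clocks and any number of parameters.
\end{theorem}
\begin{proof}[Proof sketch]
We move the other clocks into the finite control. The durations of a cycle then form a bounded number of arithmetic progressions, whose iterations are again described by divisibility. See Appendices~\ref{app:tick} and~\ref{app:onepar}.
\end{proof}

\subsection{Two parametric clocks and one integer parameter}\label{sec:two}

\begin{theorem}\label{thm:two}
For gPTAs with two parametric clocks, any number of other clocks and one parameter, the set of good valuations in $\N$ is ultimately periodic and computable. In particular, one can decide whether it is empty, finite, or equal to $\N$.
\end{theorem}
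\begin{proof}[Proof sketch]
The difference of the two clocks modulo $p$ performs a walk on $\{0,\dots,p\}$, and elapsed time becomes a weight. An exchange argument shows that almost all cycles of the walk can be taken either to have bounded height or to pass close to an end of the interval. The sums of their weights can then be described using only multiplication by $p$. See Appendices~\ref{app:tick} and~\ref{app:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The positive statements are Theorems~\ref{thm:one}, \ref{thm:onepar} and~\ref{thm:two}. Theorem~\ref{thm:undec} covers $h\ge2$ in item~2, and Corollary~\ref{cor:undec} covers $c,k\ge2$ in item~1. For $c\ge3$, reachability-emptiness is undecidable for a single PTA with three clocks, one integer parameter and no invariants~\cite[Section~5.1]{AJL26}. Such a PTA is a gPTA without location guards, and its networks reach the same locations as it does.
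\end{proof}

\section{Conclusion}\label{sec:concl}

Table~\ref{tab} summarises the classification. Since invariants and global properties each cause undecidability with one clock and one parameter~\cite{AJL26}, neither restriction can be removed from the positive results.

\begin{table}[ht]
\centering
\caption{PR-emptiness without invariants ($\surd$: decidable, $\times$: undecidable)}\label{tab}
\smallskip
\begin{tabular}{|l|c|c|c|}
\hline
Clocks & One in $\N$ & Two or more in $\N$ & Rational or real\\\hline
one clock & $\surd$ \cite{AJL26} & $\surd$ \cite{AJL26}, Thm.~\ref{thm:one} & $\surd$ Thm.~\ref{thm:one}\\
one parametric, and others & $\surd$ Thm.~\ref{thm:onepar} & $\surd$ Thm.~\ref{thm:onepar} & $\times$ Thm.~\ref{thm:undec}\\
two parametric & $\surd$ Thm.~\ref{thm:two} & $\times$ Cor.~\ref{cor:undec} & $\times$ Thm.~\ref{thm:undec}\\
three or more parametric & $\times$ \cite{BBLS15,AJL26} & $\times$ & $\times$\\\hline
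\end{tabular}
\end{table}

\paragraph{Perspectives.}
We have not determined the exact complexity in Theorems~\ref{thm:onepar} and~\ref{thm:two}. For the latter, it is natural to ask whether the \textsf{EXPSPACE} bound of~\cite{GH21} extends to networks. Also, our undecidability proof needs location guards to compare durations. It does not settle reachability-emptiness for a single PTA with two clocks and several parameters.

\appendix
\section{Proofs of Section~\ref{sec:dec}}\label{app}

We start with a standard decomposition of walks.

\begin{lemma}\label{lem:flow}
In a directed multigraph with $V$ vertices and $E$ arcs, every walk can be rearranged, keeping its ends and its multiset of arcs, into
\begin{equation}\label{eq:scheme}
\pi_0\,\beta_1^{n_1}\,\pi_1\cdots\beta_k^{n_k}\,\pi_k ,
\end{equation}
where $k\le E$, the $\beta_r$ are simple cycles, $n_r\ge1$, and $|\pi_0\cdots\pi_k|\le V^2$.
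\end{lemma}
\begin{proof}
Cut the walk at the first visit to each vertex, and erase the loops of each piece. What remains has length at most $V^2$ and visits the same vertices. The erased arcs have equal in-degree and out-degree at every vertex. Repeatedly remove from them as many copies as possible of some simple cycle. Each removal exhausts an arc. Insert these cycles back into the short walk.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}\label{app:one}

\paragraph{A normal form.}
Fix a real valuation and a certificate. We show that each of its runs $\rho$ can be replaced by one of the form~\eqref{eq:scheme}, where now the $\pi_r$ and $\beta_r$ are sequences of delays and edges of polynomial total length. Each $\beta_r$ will start at the beginning of the run or just after a reset, end with a reset, and return to its first location.

Cut $\rho$ after every reset, and call the pieces \emph{segments}. If two edges of a segment have the same source, delete the edges from the first up to, but excluding, the second, and wait instead. The remaining edges keep their dates and clock values. So we may assume that each segment has at most $|L|$ edges.

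Call a segment \emph{special} if it is the last one, or if it contains the first occurrence in $\rho$ of some location guard. There are at most $|L|+1$ special segments. Consider a maximal stretch of non-special segments. Every location guard in it has already been used before it. Hence (C1) and (C2) survive any replacement of the stretch that uses only its edges, ends with a reset, and keeps its end locations and its duration.

Let $s$ be the number of terms in the gPTA. Their values cut $\R_{\ge0}$ into at most $2s+1$ \emph{cells}, which are points or intervals on which every guard is constant. The \emph{type} of a segment consists of its source, its target, and the cell containing its duration.

For each type in the stretch, let $c$ be the mean duration of the segments of that type. It lies in their common cell. Choose one of these segments, and move to clock value $c$ every edge that it takes at a value in that cell. The result is a valid segment of duration $c$. Substitute it for all segments of that type. The duration of the stretch is unchanged.

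The stretch is now a walk in a multigraph with $|L|$ vertices and at most $(2s+1)|L|^2$ arcs, one for each type. Applying Lemma~\ref{lem:flow} to every stretch gives the normal form.

\paragraph{Upper bound and synthesis.}
Guess $\ell_1,\dots,\ell_m$ and, for each $i$, the edges of the $\pi_r$ and $\beta_r$ in the normal form of $\rho_i$. Check the conditions on locations and resets, and check that $\rho_i$ uses only location guards $[\ell_j]$ with $j<i$. Introduce variables for the parameters, for the $\tau_i$, and for the delay before each listed edge. For each $\beta_r$, let $c_r$ be the sum of its delays, and introduce a variable $D_r$ with
\[
c_r\mid D_r\quad\text{and}\quad D_r\ge c_r .
\]
This says exactly that $D_r=n_rc_r$ for some $n_r\ge1$.

The clock value at each listed edge is linear in these variables. So is its date, taken in the first iteration for an edge of some $\beta_r$, and so is the final date of the run. The clock guards, (C1) and (C2) thus become linear constraints. It suffices to impose (C2) on first iterations, since later ones have later dates.

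Each guess gives a divisibility formula of polynomial size. By Lemma~\ref{lem:cert} and the normal form, their disjunction defines the good real valuations. To restrict the domain, add $1\mid p$ or $p\le1$ for each parameter $p$ as appropriate. Lemma~\ref{lem:scale} shows that rational and real solvability coincide, and gives the \NEXP{} bound.

\paragraph{Lower bound.}
Take an EPAD formula and push negations to the atoms. Write each variable as a difference of non-negative ones. Replace $f\nmid g$ with
\[
(f=0\wedge g\ne0)\ \vee\ \exists r\,(0<r<|f|\wedge f\mid g-r).
\]
Introduce variables for the absolute values of the arguments of divisibilities. In polynomial time, this gives a quantifier-free divisibility formula $\varphi$ to be solved over $\N$.

Let $\psi$ be the conjunction of $\varphi^u$, from the proof of Lemma~\ref{lem:scale}, with $u\mid z$ for every variable $z$. Dividing a real solution of $\psi$ by $u$ gives a solution of $\varphi$ in $\N$. Conversely, a solution of $\varphi$ in $\N$ gives, after scaling, a solution of $\psi$ in each of the four domains.

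Use the variables of $\psi$ as parameters. The initial location will have no incoming edge, so the clock $x$ equals the date there. For an atom $\theta\ge0$ or $\theta>0$, add an edge from $\init$ to a new location, with guard $x\le\theta$ or $x<\theta$. For an atom $a\mid b$, add new locations and the edges
\begin{gather*}
\init\xrightarrow{x=b}\mathsf{ready},\qquad
\init\xrightarrow{x=0}\mathsf{poll},\qquad
\mathsf{poll}\xrightarrow{x=a;\ x:=0}\mathsf{poll},\\
\mathsf{poll}\xrightarrow{x=0,\ [\mathsf{ready}]}\mathsf{served},\qquad
\init\xrightarrow{x=b,\ [\mathsf{served}]}\mathsf{ok}.
\end{gather*}
The location $\mathsf{served}$ can be entered exactly at the dates $na\ge b$ with $n\in\N$. So $\mathsf{ok}$ is reachable iff $a\mid b$. Combine these targets following the structure of $\psi$. The good valuations are exactly the solutions of $\psi$, and Fact~\ref{fact:epad} gives hardness.\qed

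\subsection{From dense time to counters}\label{app:tick}

From now on, parameters are integers. Add a new initial location, whose only edge leads to the old one at date $1$ and resets all clocks. This preserves the good valuations, and no edge is now taken at date $0$.

A \emph{warp} is an increasing bijection $f$ of $\R_{\ge0}$ with $f(t+1)=f(t)+1$. It fixes the integers, and $f(t)-f(s)$ compares with each integer as $t-s$ does. Hence applying a warp to the dates of a solo run gives a solo run. Warps preserve the \emph{code} $\code{t}=\lfloor t\rfloor+\lceil t\rceil$ of a date.

A \emph{mode} is a pair $\Gamma=(E^\circ,E^\bullet)$ of sets of edges. A solo run \emph{follows} $\Gamma_1\cdots\Gamma_n$ if its dates are at most $n$ and, for each $k$, its edges with dates in $(k-1,k)$ belong to $E_k^\circ$ and those with date $k$ belong to $E_k^\bullet$.

Consider a transition system whose configurations are tuples in $\N$, each with an associated location, and whose transitions are labelled by modes. It may depend on the valuation. We say that it \emph{represents} the gPTA if the following holds for all $\Gamma_1\cdots\Gamma_n$ and $\ell$: it has a run from its initial configuration with these labels that ends in $\ell$ iff some solo run follows $\Gamma_1\cdots\Gamma_n$ and ends in $\ell$. Write $\mathrm{Run}_\Gamma(C,C',d)$ if it can go from $C$ to $C'$ in $d$ steps, all labelled $\Gamma$.

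\begin{lemma}\label{lem:reduce}
Given a system that represents the gPTA, goodness of a valuation is expressed by a computable formula built with $\wedge,\vee,\exists$ from Presburger formulas and the relations $\mathrm{Run}_\Gamma$.
\end{lemma}
\begin{proof}
Given distinct $\ell_1,\dots,\ell_m=\ell_f$ and $\kappa_1,\dots,\kappa_m\in\N$, define sets of edges $E_i(k)$. If $k>\kappa_i$, the set is empty. Otherwise it contains the edges with no location guard, and those with a guard $[\ell_j]$ such that $j<i$ and $\kappa_j\le k$.

We claim that a certificate exists iff, for some such data, each $\ell_i$ is the end of a solo run $\rho_i$ whose edges at date $t$ belong to $E_i(\code{t})$. Given a certificate, take $\kappa_i=\code{\tau_i}$. Conversely, warp each $\rho_i$ so that its non-integer dates have fractional parts in $(\frac{i-1}{m},\frac{i}{m})$. Let $\tau_i$ be its last date. If $\rho_i$ uses $[\ell_j]$ at date $t$, then $j<i$ and $\code{\tau_j}\le\kappa_j\le\code{t}$. If the two codes differ, or are equal and even, then $\tau_j\le t$. If they are equal and odd, the choice of fractional parts gives $\tau_j<t$. This proves the claim.

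The condition on $\rho_i$ says that it follows a prefix of the sequence of modes $(E_i(2k-1),E_i(2k))_{k\ge1}$. The set $E_i(k)$ changes at most $m$ times as $k$ grows. So the prefix consists of at most $2m+1$ constant stretches. Take a disjunction over the $\ell_i$ and over the modes of the stretches. Quantify the $\kappa_i$, the lengths of the stretches and the configurations between them. That each stretch has the required mode is a Presburger condition, and each stretch contributes one atom $\mathrm{Run}_\Gamma$.
\end{proof}

A \emph{tick automaton} has a finite control and counters that start at $0$. Its transitions are labelled by modes, and guarded by Boolean combinations of comparisons of a counter, or of $0$, with a term. Each transition increments some counters and resets all the others.

\begin{lemma}\label{lem:tick}
One can compute a tick automaton, with one counter per parametric clock, that represents the gPTA for all integer valuations.
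\end{lemma}
\begin{proof}
This is the region construction of~\cite{AD94}, observed at integer dates. After the edges of date $n$, record the location, the integer parts of the clocks, the order of their fractional parts, and which fractional parts vanish. If two runs have the same record, some warp matches the dates of the last resets of their clocks. The two runs therefore have the same continuations, up to that warp.

During $(n,n+1]$, the integer part $Z$ of a clock becomes $0$ if the clock is reset, and $Z+1$ otherwise. Until its first reset in this interval, the clock stays in $[Z,Z+2)$. Its comparisons with an integer $\theta$ then depend on $Z$ and $\theta$ only through the comparison of $Z$ with $\theta-1$. After a reset, the clock stays in $[0,1)$, and only the sign of $\theta$ matters.

Hence the possible resets, next location and next fractional data depend only on the mode, the current location and fractional data, and the outcomes of these comparisons. For each choice of these, they are computed by a finite region exploration of one time unit. Use counters for the integer parts of the parametric clocks. Keep everything else in the control, capping the integer parts of the other clocks above the largest constant.
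\end{proof}

\subsection{Proof of Theorem~\ref{thm:onepar}}\label{app:onepar}

The tick automaton has one counter. By Lemmas~\ref{lem:reduce} and~\ref{lem:scale}, it suffices to express each $\mathrm{Run}_\Gamma$ by a divisibility formula, in which the valuation $v$ is free.

Call a run \emph{quiet} if it has no reset. A \emph{round} is a quiet run followed by one resetting transition. Along a quiet run, each comparison changes its outcome at most twice. The run thus splits into boundedly many pieces, on each of which the set of enabled transitions is fixed. The lengths of walks in a finite graph are ultimately periodic. So the relations given by quiet runs and by rounds, with their lengths, are Presburger-definable uniformly in $v$.

A run that is not quiet consists of a round, a sequence of rounds from counter value $0$, and a quiet run. The middle part is a walk on the control states, and its rounds may be permuted as in Lemma~\ref{lem:flow}. There are finitely many choices for the $\pi_r$ and $\beta_r$. The possible lengths of one traversal of $\beta_r$ form a set $S_v\subseteq\N$ that is Presburger-definable uniformly in $v$. It remains to express that an integer $D$ is a finite sum of elements of $S_v$.

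By quantifier elimination, there are computable $M$ and $J$, independent of $v$, such that $S_v$ is a union of at most $J$ arithmetic progressions of difference $M$. So $D$ is such a sum iff it is a sum of at most $J$ numbers, each of which is a sum of elements of some finite progression
\[
P=\{a,a+M,\dots,b\}\subseteq S_v .
\]
We quantify $a$ and $b$ existentially. The inclusion is a Presburger condition.

The sums of $n$ elements of $P$ are the integers in $[na,nb]$ that are congruent to $na$ modulo $M$. Fewer than $M$ summands can be quantified explicitly, so we may assume that $n$ is a multiple of $M$. An integer $D'$ is a sum of such a number of elements of $P$ iff
\[
M\mid D'\quad\text{and}\quad\exists c\in\R_{\ge0}\ (Ma\le c\le Mb\ \wedge\ c\mid D').
\]
This is a divisibility formula.\qed

\subsection{Proof of Theorem~\ref{thm:two}}\label{app:two}

\paragraph{Sums of a semilinear family.}
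The \emph{height} of a vector in $\N\times\Z^2$ is its first coordinate. A linear set is \emph{levelled} if all its periods of non-zero height have the same height. Every semilinear subset of $\N\times\Z^2$ is effectively a finite union of levelled linear sets. Indeed, in a linear set, let $M$ be a common multiple of the non-zero heights $h_j$ of the periods. Split the coefficient of the $j$-th period according to its residue modulo $M/h_j$.

\begin{lemma}\label{lem:sums}
Let $S\subseteq\N\times\Z^2$ be semilinear, and let $S_p=\{z:(p,z)\in S\}$. The relation ``$z$ is a finite sum of elements of $S_p$'' is definable.
\end{lemma}
\begin{proof}
A sum over a union splits into sums over its members. So assume that $S$ is linear, with base $(b_0,b)$ and periods $(h_j,P_j)$, where each $h_j\in\{0,M\}$ and $M\ge1$. Then $z$ is a sum of $n\ge1$ elements of $S_p$ iff $p-b_0\in M\N$ and there are $\lambda_j\in\N$ with
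\[
z=nb+\sum_j\lambda_jP_j\qquad\text{and}\qquad\sum_j\lambda_jh_j=n(p-b_0).
\]
Necessity is clear. For sufficiency, give $(p-b_0)/M$ of the periods of height $M$ to each summand, and give all periods of height $0$ to the first. The only non-linear term is $np$, which is allowed. The empty sum adds the case $z=0$.
\end{proof}

\paragraph{Weighted walks on an interval.}
A \emph{walker} has a finite set $Q$ of states and finitely many transitions. Each transition has a source, a target, a move in $\{-1,0,1\}$, a weight in $\Z^2$, and possibly a test. A test has the form $u\in U$ or $p-u\in U$, where $u$ is the current position and $U\subseteq\N$ is ultimately periodic. For each $p$, this defines a weighted graph $G_p$ on $Q\times\{0,\dots,p\}$. Moves that would leave the interval are disabled.

\begin{lemma}\label{lem:walker}
For all $q,q'\in Q$, the relation ``$G_p$ has a walk of total weight $z$ from $(q,u)$ to $(q',u')$'' is definable.
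\end{lemma}
\begin{proof}
\emph{Step 1: simplifying the tests.}
Let $M$ be a common period of the sets $U$. Treat each residue of $p$ modulo $M$ separately, and keep $u\bmod M$ in the state. For a constant $j$, the walker can verify $u\ge j$ by moving $j$ steps down and back, with weight zero. It verifies $u=j$ by also testing for position $0$ at the bottom. The same works for $p-u$. So we may assume that the only tests are $u=0$ and $u=p$. Call a cycle \emph{free} if it uses no test. A free cycle can be translated to any place where it fits in the interval.

\emph{Step 2: simple paths and cycles.}
For fixed $q,q'$, the tuples $(p,u,u',z)$ for which there is a simple path of weight $z$ from $(q,u)$ to $(q',u')$ form a computable semilinear set. This is the usual argument for two-way automata with boundedly many visits per position (see, e.g.,~\cite{FGM19}). Encode the path by a word of length $p+1$. Its $i$-th letter lists the transitions taken from position $i$, and says whether $i<u$ and whether $i<u'$. Being the encoding of a simple path is expressible in monadic second-order logic. The numbers $p,u,u',z$ are affine functions of the letter counts. The same argument applies to simple cycles through $(q,u)$.

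It also applies to the set $C_q$ of pairs $(h,z)$ for which there is a free simple cycle of weight $z$ through $(q,0)$, with lowest position $0$ and highest position $h$. Write each $C_q$ as a union of levelled linear sets, called its \emph{components}. For each $h$ there are only finitely many such cycles. So any period of height $0$ is the zero vector, and we discard it.

Let $K\ge1$ exceed the heights of all bases and periods of all components. Call a vertex \emph{outer} if its position is less than $K$ or greater than $p-K$. Call a free simple cycle \emph{low} if its highest and lowest positions differ by less than $K$. Up to translation, there are finitely many low cycles.

\emph{Step 3: rearranging a walk.}
A \emph{skeleton} is a concatenation of simple paths, possibly empty, and simple cycles. The ends of these pieces are its \emph{junctions}. We claim that there is a computable $J$, independent of $p$, such that every walk has the same ends and weight as one obtained from a skeleton of at most $J$ pieces by inserting:
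\begin{itemize}
\item any number of low cycles at junctions, and
\item any number of simple cycles at outer junctions.
\end{itemize}

Take a walk. For each state $q$ that it visits, let $u_q$ be the lowest position at which it does so. Mark one visit to each vertex $(q,u_q)$, and one visit to each outer vertex that is visited. There are at most $(2K+1)|Q|$ marks. Cut the walk at the marks, and erase the loops of each piece. This gives a skeleton in which all marked vertices are junctions, together with a multiset of simple cycles.

An erased cycle that is not free passes through position $0$ or $p$. It can therefore be inserted at an outer junction. Now consider a free erased cycle with a lowest vertex $(q,u)$. Since $u\ge u_q$, it gives a pair $(h,z)\in C_q$ with $h\le p-u_q$. Conversely, every pair of $C_q$ with $h\le p-u_q$ is realised by a cycle at the junction $(q,u_q)$. Assign each pair to a component of $C_q$ that contains it.

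Suppose that two pairs assigned to the same component have heights
\[
K\le h_1\le h_2\le p-u_q-K .
\]
The first pair contains a period, since $h_1$ exceeds the height of the base. Move this period to the second pair. Both pairs stay in the component, both heights remain at most $p-u_q$, and the total weight is unchanged. The sum of the squared heights strictly increases and is bounded, so this process terminates.

At the end, each component has at most one pair with height in $[K,p-u_q-K]$. Add its cycle to the skeleton at $(q,u_q)$. Pairs of height less than $K$ give low cycles. Each remaining pair gives a cycle at $(q,u_q)$ that passes through a vertex at a position greater than $p-K$. For each such vertex that is not yet a junction, add one of these cycles to the skeleton, cut at that vertex into two simple paths. All the other cycles can now be inserted at outer junctions. We have added at most one piece per component and $2K|Q|$ further pieces. This proves the claim.

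\emph{Step 4: the formula.}
Take a disjunction over the states of the junctions, and quantify their positions. Step~2 describes the pieces of the skeleton. Give each low cycle a multiplicity, which may be non-zero only if the cycle can be inserted at some junction. This is a linear condition, and the weight of each low cycle is a constant.

An outer junction is $(q,j)$ or $(q,p-j)$ for a constant $j<K$. By Step~2, the pairs $(p,z)$ given by simple cycles through it form a semilinear set. Lemma~\ref{lem:sums} describes the sums of their weights. Finally, require that all contributions add up to $z$. Every solution of this formula describes a walk. By Step~3, every walk gives a solution.
\end{proof}

\paragraph{Two timers.}
A \emph{timer automaton} has a finite control and two counters $X,Y\in\{0,\dots,p-1\}$, where $p\ge2$. A transition $(r,F,R,r')$ satisfies $F\subseteq R\subseteq\{X,Y\}$. It is enabled in state $r$ when $F$ is exactly the set of counters equal to $p-1$. It resets the counters in $R$, increments the others, and leads to state $r'$.

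\begin{lemma}\label{lem:timer}
For a timer automaton, the relation ``there is a run of length $d$ from $(q,X,Y)$ to $(q',X',Y')$'' is definable.
\end{lemma}
\begin{proof}
Call a transition \emph{quiet} if $R=\emptyset$. Let $U_{q,r}$ be the ultimately periodic set of lengths of quiet paths from $q$ to $r$ in the control graph. A quiet run of length $d$ from $(q,X,Y)$ to state $r$ exists iff $d\in U_{q,r}$ and $\max(X,Y)+d<p$. A \emph{round} is a quiet run followed by a non-quiet transition. Quiet runs and single rounds are Presburger-definable. It therefore suffices to treat sequences of rounds that start with $X=0$ or $Y=0$. Every round ends in such a configuration.

Represent $(q,0,Y)$ by the vertex $(q^\uparrow,Y)$ of a walker. Represent $(q,X,0)$, for $X>0$, by $(q^\downarrow,p-X)$. Give a round of length $d$ the weight $d+X-X'$, where $X$ and $X'$ are the values of the first counter before and after it. These weights telescope. So the length of a sequence of rounds is its total weight plus the final value of $X$ minus the initial one.

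Fix the first state $q$ and the last transition $(r,F,R,q')$ of a round, and put $V=1+U_{q,r}$. The length $d$ must lie in $V$. From $(q^\uparrow,u)$ we need $d\le p-u$. In that case $X\in F$ iff $d=p$, and $Y\in F$ iff $d=p-u$. From $(q^\downarrow,u)$ we need $d\le u$. In that case $X\in F$ iff $d=u$, and $Y\notin F$. The following table rewrites these conditions in terms of a position $s\in\{0,\dots,p\}$.
\begin{center}
\small
\begin{tabular}{c|c|c|l|c}
from & resets & $d\in V$ & further conditions & weight\\\hline
$(q^\uparrow,u)$ & $X\in R$ & $d=s-u$ & $Y\in F$ iff $s=p$;\ \ $X\in F$ iff $(u,s)=(0,p)$ & $s-u$\\
$(q^\uparrow,u)$ & $R=\{Y\}$ & $d=p-s$ & $s\ge u$;\ \ $s>0$;\ \ $Y\in F$ iff $s=u$ & $0$\\
$(q^\downarrow,u)$ & $X\in R$ & $d=s$ & $s\le u$;\ \ $X\in F$ iff $s=u$;\ \ $Y\notin F$ & $p-(u-s)$\\
$(q^\downarrow,u)$ & $R=\{Y\}$ & $d=u-s$ & $s>0$;\ \ $F=\emptyset$ & $0$
\end{tabular}
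\end{center}
The round ends in $(q'^\uparrow,s)$ if $R=\{X\}$, in $(q'^\downarrow,s)$ if $R=\{Y\}$, and in $(q'^\uparrow,0)$ if $R=\{X,Y\}$.

A walker simulates each row by a monotone sweep from $u$ to $s$. If $R=\{X,Y\}$, it then descends to $0$ with weight zero. It checks $|s-u|\in V$ by counting its moves in its finite control. It checks the other conditions by tests, and by remembering whether it has moved. We encode a weight $ap+b$ by the vector $(a,b)$. The sweep pays $(0,1)$ per move in the first row. In the third row it pays $(1,0)$ once and $(0,-1)$ per move. Lemma~\ref{lem:walker} defines the total vector $(a,b)$, and hence the total weight $ap+b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We may set aside finitely many values of the parameter. For each of them, reachability is a decidable non-parametric problem~\cite{AEJK24}.

Take the tick automaton of Lemma~\ref{lem:tick}. Substitute $p+p_0$ for $p$, with $p_0$ a large constant. Every term is then either negative for all $p\in\N$, so that its comparisons are trivial, or of the form $ap+b$ with $a,b\ge0$. Let $B\ge1$ bound all these $a$ and $b$, and assume $p>B$.

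Write the first counter as $ip+X$ with $0\le X<p$. Its comparison with $ap+b$ is the lexicographic comparison of $(i,X)$ with $(a,b)$. It is therefore determined by $\min(i,B+1)$ and $\min(X,B+1)$. Keep these two values in the control. To update them, one needs to know only whether the counter is reset and whether $X=p-1$. In the latter case, $X$ returns to $0$. Treat the second counter in the same way. Comparisons of $0$ with a term do not depend on $p$.

We obtain a timer automaton, with transitions labelled by modes, that represents the gPTA. Applying Lemma~\ref{lem:timer} to each mode shows that all relations $\mathrm{Run}_\Gamma$ are definable. By Lemma~\ref{lem:reduce}, the set of good valuations is definable. Fact~\ref{fact:ppa} and the remark after it complete the proof.
\end{proof}

\end{document}
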